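\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\begin{document}
\title[Cyclic $p$-extensions with prescribed unit lattice]
{A short construction of unramified cyclic $p$-extensions with prescribed unit lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, $p$ is an odd prime. Given a number field $K$ and a finite set $S$ of finite primes of $K$ or of a subfield, write $E_{K,S}$ for the group of $S$-units of $K$, and put $\E_{K,S}:=(E_{K,S}/\text{torsion})\otimes\Z_p$. We drop $S$ when it is empty. If $K/k$ is Galois with group $G$, then $\E_K$ is a $\Z_p[G]$-lattice, that is, a finitely generated $\Z_p[G]$-module without $\Z_p$-torsion. The question is which lattices arise in this way.

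Burns \cite{B}, Burns--Lim--Maire \cite{BLM} and Kumon--Lim \cite{KL} proved finiteness results for the non-projective summands of unit lattices under restrictions on ramification and class groups. Ozaki \cite{Oz2} showed that for cyclic $p$-groups, once the class group is left free, the unit theorem is the only constraint up to free summands:

\begin{thm}
Let $G$ be a finite cyclic $p$-group and $C$ a $\Z_p[G]$-lattice with
\[
C\otimes_{\Z_p}\Q_p\simeq\Q_p[G]^{\oplus r}\oplus I_{\Q_p[G]}
\]
for some $r\ge0$, where $I_{\Q_p[G]}$ is the augmentation ideal. Then
\[
\E_K\simeq C\oplus\Z_p[G]^{\oplus s}
\]
for some unramified $G$-extension $K/k$ of number fields and some $s\ge 0$.
\end{thm}

The proof in \cite{Oz2} uses the global fundamental class, the Shafarevich--Weil theorem and Yakovlev's classification of lattices. Kataoka and Ozaki \cite{KO} found a shorter one, valid for all finite $p$-groups, which uses the Tate sequence of Ritter--Weiss \cite{RW}, Gruenberg's translation functor and Schanuel's lemma. Both proofs also quote Ozaki's theorem \cite{Oz1} that every finite $p$-group is the Galois group of a $p$-class field tower. The proofs of that theorem in \cite{Oz1}, \cite{HMR} and \cite{Kim} solve a sequence of embedding problems while keeping the class number under control, and each takes a full paper.

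We give a proof of Theorem 1 that quotes none of these results except Schanuel's lemma. It rests on two observations. First, a cyclic extension has inert primes, and putting one of them into $S$ makes the $S$-units free. The sequence given by the valuations at $S$ can then replace the Tate sequence. Second, the required class field tower can be built without solving embedding problems. One realizes the whole group at once with a single ramified prime, and then removes the ramification by base change. The first observation needs $G$ to be cyclic, so we do not recover the non-cyclic case of \cite{KO}.

Two ideas are borrowed from the papers above. From \cite{KO} we take the plan of embedding $C$ in a free module, embedding the quotient with finite index in a standard lattice, and concluding by Schanuel's lemma. From the Stability Theorem of Hajir--Maire--Ramakrishna \cite{HMR}, which streamlines \cite[Proposition 1]{Oz1}, we take the use of independent Minkowski units to choose the auxiliary prime in a base change. Our modification is to let that base change also absorb ramification, as in Abhyankar's lemma.

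The paper is arranged as follows.

In Section 2 we describe $\E_K$ by means of the class group of $K$ and the class of an inert prime.

In Section 3 we prove the theorem on class field towers. A reader who wishes to quote it, as \cite{Oz2} and \cite{KO} do, needs only Sections 2 and 4.

In Section 4 we deduce Theorem 1, and in Section 5 we read off the examples of \cite{Oz2}.

For a number field $M$ we write $h_M$ for the class number and put $A_M:=\Cl_M\otimes\Z_p$. ``Prime'' means finite prime. Since $p$ is odd, the infinite places split completely in every Galois $p$-extension.

\section{Description of unit groups by an inert prime}
Let $K/k$ be a cyclic $p$-extension with group $G$, and put $R:=\Z_p[G]$. The following lemma is essentially a special case of Tate's description \cite{Ta} of the cohomology of $S$-units, but it needs only the classical computations of Herbrand and Chevalley.

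\begin{lem}\label{free}
Let $S$ be a finite set of primes of $k$ which contains the ramified primes and whose classes generate $A_k$. Suppose that one member of $S$ has decomposition group $G$ and that the others split completely. Then $N_{K/k}E_{K,S}=E_{k,S}$. If $\mu_p\not\subseteq K$, then $\E_{K,S}$ is a free $R$-module.
\end{lem}

\begin{proof}
By Hilbert's Theorem 90, a $1$-cocycle with values in $E_{K,S}$ has the form $g\mapsto gx/x$ with $x\in K^\times$. The part of the ideal $(x)$ prime to $S$ is $G$-invariant and involves only unramified primes, so it comes from $k$. As $S$ generates $A_k$, we get $x^d\in k^\times E_{K,S}$ for some $d$ prime to $p$. The class of the cocycle is killed by $d$ and by $\#G$. Hence $H^1(G,E_{K,S})=0$.

The Herbrand quotient of $E_{K,S}$ is $(\#G)^{-1}\prod_v\#G_v$, where $v$ runs over $S$ and the infinite places of $k$, and $G_v$ is the decomposition group \cite[Chapter IX, \S4]{La}. Here it equals $1$. So $\hat H^0(G,E_{K,S})=0$, which is the first assertion.

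If $\mu_p\not\subseteq K$, the lattice $P:=\E_{K,S}$ equals $E_{K,S}\otimes\Z_p$. Thus $\hat H^0(G,P)$ and $H^1(G,P)$ vanish, and therefore so does $\hat H^0(G,P/pP)$. Now $\F_p[G]=\F_p[T]/(T^{\#G})$ with norm element $T^{\#G-1}$, so a summand $\F_p[T]/(T^j)$ of $P/pP$ with $0<j<\#G$ would contribute to $\hat H^0$. Hence $P/pP$ is free over $\F_p[G]$. A basis lifts to an $R$-basis of $P$, by Nakayama's lemma and a comparison of ranks.
\end{proof}

\begin{prop}\label{units}
Suppose that $K/k$ is unramified and $\mu_p\not\subseteq K$. Let $\fp$ be a prime of $k$ which is inert in $K$, and let
\[
\pi:\Z_p\oplus R^{\oplus m}\longrightarrow A_K
\]
be a surjective $R$-homomorphism sending $(1,0)$ to the class of $\fp\mathcal O_K$. Then for some $b$ there is an exact sequence of $R$-modules
\[
0\longrightarrow\E_K\longrightarrow R^{\oplus b}\longrightarrow\ker\pi\longrightarrow0.
\]
\end{prop}

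\begin{proof}
Every ideal class contains infinitely many primes of degree one. So the images under $\pi$ of the basis vectors of $R^{\oplus m}$ are the classes of primes $\fQ_1,\dots,\fQ_m$ of $K$ lying over distinct, completely split primes $\fq_1,\dots,\fq_m\ne\fp$ of $k$. Put $S:=\{\fp,\fq_1,\dots,\fq_m\}$. The fractional ideals of $K$ supported above $S$ form the module $\Z\oplus\Z[G]^{\oplus m}$, with generators $\fp\mathcal O_K,\fQ_1,\dots,\fQ_m$. Taking divisors of $S$-units therefore gives an exact sequence
\[
0\longrightarrow\E_K\longrightarrow\E_{K,S}\longrightarrow\Z_p\oplus R^{\oplus m}\overset{\pi}{\longrightarrow}A_K.
\]

By Lemma \ref{free}, it remains to check that $S$ generates $A_k$. Let $M/k$ be an unramified abelian $p$-extension in which $S$ splits completely. The primes above $S$ generate $A_K$ and split completely in $MK/K$, so $M\subseteq K$. Then $\fp$ is both inert and completely split in $M$. Hence $M=k$, as required.
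\end{proof}

\section{Ozaki's theorem on class field towers}
Fix a finite $p$-group $\Gamma$. We prove the theorem of \cite{Oz1} in the following form.

\begin{prop}\label{tower}
There are unramified $\Gamma$-extensions $L/k$ of number fields with $p\nmid h_L$, $\mu_p\not\subseteq L$, and $[k:\Q]$ arbitrarily large.
\end{prop}

Let $M$ be a number field, $\mathcal C_M$ its idele class group, and $U_v$ the group of local units at a prime $v$. Put
\[
V_M:=\{x\in M^\times\mid (x)\text{ is the $p$-th power of an ideal}\}/M^{\times p}.
\]
This is a finite $\F_p$-vector space containing $E_M/E_M^p$, and it maps to $U_v/U_v^p\subseteq M_v^\times/M_v^{\times p}$ for every $v$. If $M'/M$ is Galois and $\mu_p\not\subseteq M'$, then $V_M\subseteq V_{M'}$, because a $p$-th root in $M'$ of an element of $M$ is unique and so lies in $M$. We recall three standard facts.

\smallskip
(A) Let $\chi_v:U_v\to\F_p$ be homomorphisms, almost all zero. They are the restrictions of a character $\chi:\mathcal C_M\to\F_p$ if and only if $\sum_v\chi_v$ vanishes on $V_M$. If $p\nmid h_M$, they determine $\chi$. This is the dual of the exact sequence
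\[
V_M\longrightarrow\prod_vU_v/U_v^p\longrightarrow\mathcal C_M/\mathcal C_M^p\longrightarrow A_M/pA_M\longrightarrow0.
\]

(B) Let $\Omega$ be the maximal pro-$p$ extension of $M$ unramified outside a given set of primes. Suppose that some prime $v$ ramifies in every cyclic subextension of $\Omega/M$ of degree $p$. Then $v$ is totally ramified in $\Omega$, since its inertia group lies in no maximal subgroup. Consequently every number field between $M$ and $\Omega$ has class number prime to $p$, since its Hilbert $p$-class field lies in $\Omega$.

\smallskip
(C) Let $F$ be an imaginary quadratic field with $p\nmid h_F$ and $\mu_p\not\subseteq F_v$ for all $v\mid p$. Then the maximal pro-$p$ extension of $F$ unramified outside $p$ has a free pro-$p$ Galois group of rank $2$. Indeed $V_F=0$, so Shafarevich's formulas \cite[Chapter 11]{Ko} give two generators and no relation.

\smallskip
Call a $\Gamma$-extension $L/k$ \emph{good} if
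\begin{itemize}
\item[(i)] $p\nmid h_L$ and $\mu_p\not\subseteq L$;
\item[(ii)] at most one prime of $k$ ramifies in $L$;
\item[(iii)] there are units $u_\gamma\in E_L$ $(\gamma\in\Gamma)$ such that the conjugates $\tau u_\gamma$ $(\tau,\gamma\in\Gamma)$ are linearly independent in $V_L$.
\end{itemize}

\begin{lem}\label{start}
There are good $\Gamma$-extensions $L/k$ with $[k:\Q]$ arbitrarily large.
\end{lem}

\begin{proof}
Take $F=\Q(\sqrt{-1})$ if $p=3$, and $F=\Q(\sqrt{-p})$ if $p\ge5$. Then $F$ has a single prime $v$ above $p$, and $\mu_p\not\subseteq F_v$. Also $p\nmid h_F$, since for $p\ge5$ Dirichlet's class number formula gives $h_F\le\varphi(4p)/2<p$. So (B) and (C) both apply to the maximal pro-$p$ extension $\Omega/F$ unramified outside $p$.

Choose $F\subseteq k\subseteq\Omega$ with $d:=[k:F]>\#\Gamma$ as large as desired. By Schreier's formula, $\Gal(\Omega/k)$ is free pro-$p$ of rank $d+1$. Hence $\Omega$ contains a $\Gamma$-extension $L/k$. It satisfies (i) and (ii), by (B) and because $[F(\mu_p):F]>1$ is prime to $p$.

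Write $L/k$ as a tower of cyclic extensions, and apply Lemma \ref{free} to each step, with $S$ consisting of the unique prime above $p$. An $S$-unit whose norm is a unit is here itself a unit, so $N_{L/k}E_L=E_k$. As $E_k$ has rank $d-1\ge\#\Gamma$, we can choose $u_\gamma\in E_L$ $(\gamma\in\Gamma)$ whose norms are independent in $V_k\subseteq V_L$. The homomorphism $\F_p[\Gamma]^{\oplus\#\Gamma}\to V_L$ defined by the $u_\gamma$ is then injective on $\Gamma$-invariants. Every non-zero $\F_p[\Gamma]$-module has a non-zero invariant, so the kernel is zero. This is (iii).
\end{proof}

\begin{lem}\label{step}
Let $L/k$ be good, with a prime $\fp$ of ramification index $e>1$. Then there is an extension $k'/k$ of degree $p$ such that $Lk'/k'$ is a good $\Gamma$-extension with ramification index $e/p$.
\end{lem}

\begin{proof}
\emph{A character at $\fp$.} Let $\fP\mid\fp$ be a prime of $L$. The maximal abelian subextension of $L_\fP/k_\fp$ is ramified. Otherwise the $p$-group $\Gal(L_\fP/k_\fp)$ would have cyclic abelianization, so it would be cyclic, and $L_\fP/k_\fp$ itself would be unramified. By local class field theory there is therefore a non-zero homomorphism $\psi:U_\fp\to\F_p$ which kills the norms from $U_\fP$. This norm group is the same for all $\fP\mid\fp$, so $\psi$ kills $N_{L/k}E_L$.

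\emph{An auxiliary prime.} Let $W\subseteq V_L$ be the span of the $\tau u_\gamma$. Using Kronecker's delta, define a linear form $f:W\to\F_p$ by
\[
f(\tau u_\gamma):=\delta_{\tau,\gamma}-\delta_{\tau,1}.
\]
The space $W\cap V_k=W^\Gamma$ is spanned by the $N_{L/k}u_\gamma$, on which both $f$ and $\psi$ vanish. So $f$ extends to a linear form on $V_L$ with $f=-\psi$ on $V_k$.

Identify $\F_p$ with $\mu_p$. Since $[L(\mu_p):L]$ is prime to $p$, Kummer theory identifies $f$ with an element of $\Gal(L(\mu_p,\sqrt[p]{V_L})/L(\mu_p))$. By Chebotarev's theorem, this element is the Frobenius of a prime of $L(\mu_p)$ of degree one which does not divide $p\fp$. Let $\fQ$ and $\fq$ be the primes of $L$ and $k$ below it. Then $\fq$ splits completely in $L$, and the $p$-th power residue symbol is a surjection
\[
\lambda:U_\fq=U_\fQ\longrightarrow\F_p
\]
which agrees with $f$ on $V_L$.

\emph{The base change.} We have $\psi+\lambda=0$ on $V_k$. By (A) there is a character $\chi:\mathcal C_k\to\F_p$, unramified outside $\fp$ and $\fq$, which restricts to $\psi$ and $\lambda$ at these primes. Let $k'/k$ be the corresponding extension of degree $p$, and put $L':=Lk'$. The extension $L'/L$ corresponds to $\chi\circ N_{L/k}$. It is ramified at $\fQ$, so $\Gal(L'/k')\simeq\Gamma$. By the choice of $\psi$, it is unramified outside $\fq$. Hence $\fp$ has ramification index $e$ in $L'/k$ and $p$ in $k'/k$. It follows that $L'/k'$ has index $e/p$ at the unique prime above $\fp$. It is unramified elsewhere, being a base change of $L/k$.

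Since $[L':L]=p$, we have $\mu_p\not\subseteq L'$. Thus $V_L\subseteq V_{L'}$, and (iii) holds for $L'/k'$ with the same units.

\emph{The class number.} Let $\chi':\mathcal C_L\to\F_p$ be any character unramified outside $\fq$. The primes above $\fq$ are the $\tau^{-1}\fQ$ with $\tau\in\Gamma$. As $\fq\nmid p$, the restriction of $\chi'$ to $U_{\tau^{-1}\fQ}$ is $c_\tau\,\lambda\circ\tau$ for some $c_\tau\in\F_p$. For every $\gamma\in\Gamma$,
\[
0=\chi'(u_\gamma)=\sum_{\tau\in\Gamma}c_\tau f(\tau u_\gamma)=c_\gamma-c_1 .
\]
Since $p\nmid h_L$, (A) shows that $c_1$ determines $\chi'$. So $L'$ is the only cyclic extension of $L$ of degree $p$ unramified outside $\fq$. It is ramified at $\fQ$, and (B) gives $p\nmid h_{L'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Start with an extension from Lemma \ref{start}, and apply Lemma \ref{step} until the ramification index is $1$.
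\end{proof}

\section{Proof of Theorem 1}
If $G$ is trivial, any $K=k$ of large degree will do. So let $G=\langle\sigma\rangle$ have order $n>1$, and put $R:=\Z_p[G]$ and $a:=\rank_{\Z_p}C$.

Let $G$ act on $R\otimes_{\Z_p}C\simeq R^{\oplus a}$ through the first factor. The map $c\mapsto\sum_{g\in G}g\otimes g^{-1}c$ is $R$-linear and embeds $C$ as a $\Z_p$-direct summand. We obtain an exact sequence of lattices
\begin{equation}\label{C}
0\longrightarrow C\longrightarrow R^{\oplus a}\longrightarrow X\longrightarrow0.
\end{equation}
By the hypothesis on $C$, we have $X\otimes\Q_p\simeq\Q_p\oplus\Q_p[G]^{\oplus m}$ with $m=a-r-1\ge0$. Clearing denominators gives an exact sequence
\[
0\longrightarrow X\longrightarrow\Z_p\oplus R^{\oplus m}\overset{\pi}{\longrightarrow}A\longrightarrow0
\]
with $A$ finite. The element $x_0:=\pi(1,0)$ is fixed by $G$.

Form the semidirect product of $A$ with an infinite cyclic group whose generator $t$ acts as $\sigma$. Let $\Gamma$ be its quotient by the central element $t^nx_0^{-1}$. Then $\Gamma$ is a finite $p$-group containing $A$, the quotient $\Gamma/A$ is identified with $G$ by $t\mapsto\sigma$, and $t^n=x_0$ in $\Gamma$.

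Take a $\Gamma$-extension $L/k$ as in Proposition \ref{tower}, with $[k:\Q]$ so large that $E_k$ has rank at least $a$. Put $K:=L^A$, so that $K/k$ is an unramified $G$-extension. Since $L/K$ is unramified and abelian and $p\nmid h_L$, the field $L$ is the Hilbert $p$-class field of $K$. The Artin map therefore identifies $A_K$ with $A$ as an $R$-module.

By Chebotarev's theorem, $t$ is the Frobenius of a prime $\fP$ of $L$. The prime $\fp$ of $k$ below $\fP$ is inert in $K$, and the Artin symbol of $\fp\mathcal O_K$ in $L/K$ is $t^n=\pi(1,0)$. So Proposition \ref{units} applies to $\pi$ and gives
\begin{equation}\label{E}
0\longrightarrow\E_K\longrightarrow R^{\oplus b}\longrightarrow X\longrightarrow0.
\end{equation}
Schanuel's lemma for \eqref{C} and \eqref{E} yields
\[
\E_K\oplus R^{\oplus a}\simeq C\oplus R^{\oplus b}.
\]
Here $b\ge a$, because $\rank_{\Z_p}\E_K\ge\rank_{\Z_p}C$. The Krull--Schmidt theorem for $R$-lattices lets us cancel $R^{\oplus a}$, and $\E_K\simeq C\oplus R^{\oplus(b-a)}$.\qed

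\section{Examples of unit lattices}
Proposition \ref{units} also gives the two examples of \cite[Section 5]{Oz2} up to free summands. We write $\sim$ for isomorphism up to such summands. Let $K/k$ be an unramified cyclic $p$-extension with $\mu_p\not\subseteq K$ and group $G=\langle\sigma\rangle$ of order $n$. Let $\Gamma$ be the Galois group over $k$ of the Hilbert $p$-class field of $K$. As in Section 4, for any lift $t\in\Gamma$ of a generator of $G$ there is an inert prime whose class in $A_K$ is $t^n$.

Suppose that $\Gamma$ is cyclic, a case first treated in \cite{BLM}. Take $t$ to be a generator. Then $t^n$ generates $A_K$, so we may take $m=0$, and $\ker\pi\simeq\Z_p$. Schanuel's lemma gives $\E_K\sim I_{\Z_p[G]}$, the augmentation ideal of $R=\Z_p[G]$.

Suppose that $\Gamma=A_K\times G$ with $A_K\simeq\bigoplus_{j=1}^m\Z/p^{e_j}$. Take $t$ with $t^n=1$. The evident choice of $\pi$ has kernel $\Z_p\oplus\bigoplus_j(p^{e_j}R+(\sigma-1)R)$. The module of relations $p^e\alpha+(\sigma-1)\beta=0$ in $R$ is isomorphic, through $\beta$, to $p^eR+\Z_pN_G$, where $N_G=\sum_{g\in G}g$. Hence
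\[
\E_K\sim I_{\Z_p[G]}\oplus\bigoplus_{j=1}^m\bigl(p^{e_j}R+\Z_pN_G\bigr).
\]

\end{document}
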